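\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Hyp}{\mathrm{Hyp}_\psi}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\w}{\mathbf w}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Eu}{\mathrm{Eu}}

\begin{document}

\title{The rank, lisse locus and weights of $\ell$-adic GKZ sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fu attached an $\ell$-adic GKZ hypergeometric sheaf to a family of
lattice vectors and a multiplicative character. He showed that it is
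perverse, irreducible in the non-resonant case, and lisse at
nondegenerate points, and he computed its rank and weights. We give a
short proof of these results which uses neither the Denef--Loeser
theorem on exponential sums nor the computation of the intersection
cohomology of toric varieties. The main observation is that the
Artin--Schreier cover $z^q-z=f(t)$ of a nondegenerate Laurent
polynomial is, after a translation of $z$, a nondegenerate toric
hypersurface. This gives lisseness and the rank together. The weights
then follow from duality.
\end{abstract}

\section*{Introduction}

Fix a finite field $k=\mathbb F_q$ of characteristic $p$, a prime
$\ell\ne p$, and a nontrivial character $\psi:k\to\Ql^\ast$. Let
$\w_1,\ldots,\w_N\in\Z^n$ be vectors spanning $\mathbb R^n$, and let
$\chi:(k^\ast)^n\to\Ql^\ast$ be a character. We are concerned with the
twisted exponential sums
$$\sum_{t\in(k^\ast)^n}\chi(t)\psi(F(t,x)),\qquad
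F(t,x)=\sum_{j=1}^N x_jt^{\w_j}.$$
For fixed $x$ they were studied by Adolphson--Sperber
(\cite{AS1,AS2}), Denef--Loeser (\cite{DL}) and Fu (\cite{Fu1}). As
functions of $x$ they are finite field analogues of the hypergeometric
integrals of Gelfand--Kapranov--Zelevinsky (\cite{GKZ}).

Write $\K_\chi$ for the Kummer sheaf on the torus $\T^n$ over $k$,
$\cL_\psi$ for the Artin--Schreier sheaf on $\A^1$, and $\pi_1,\pi_2$
for the projections of $\T^n\times\A^N$. Up to sign, the sums above are
the Frobenius traces of the \emph{GKZ hypergeometric sheaf}
$$\Hyp(\chi)=R\pi_{2!}(\pi_1^\ast\K_\chi\otimes F^\ast\cL_\psi)[n+N]$$
introduced by Fu in \cite{Fu2}. Our purpose is to give a simpler proof
of his main results, \cite[Theorems 0.3 and 0.4]{Fu2}, which are
Theorems \ref{thm:A} and \ref{thm:B} below.

Let $\delta$ be the cone generated by the $\w_j$. For a face
$\tau\prec\delta$, put
$\T_\tau=\mathrm{Spec}\,k[\Z^n\cap\mathrm{span}\,\tau]$, let
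$p_\tau:\T^n\to\T_\tau$ be the projection, and put
$N_\tau=\#\{j:\w_j\in\tau\}$. Let $\cR$ be the set of faces $\tau$ for
which $\chi=\chi_\tau\circ p_\tau$ for a character $\chi_\tau$ of
$\T_\tau(k)$, that is, $\K_\chi\cong p_\tau^\ast\K_{\chi_\tau}$. We
have $\delta\in\cR$, and a face containing a member of $\cR$ is again
in $\cR$. The character $\chi$ is \emph{non-resonant} if
$\cR=\{\delta\}$. For $\tau\in\cR$, the character $\chi_\tau$ and the
vectors $\w_j\in\tau$ define a GKZ sheaf $\Hyp(\chi_\tau)$ on
$\A^{N_\tau}$.

\begin{theorem}[Fu]\label{thm:A} ${}$

(i) The complex $\Hyp(\chi)$ is perverse and mixed, with weights at
most $n+N$.

(ii) If the $\w_j$ generate $\Z^n$ and $\chi$ is non-resonant, it is
irreducible and pure of weight $n+N$.
\end{theorem}

Put $\Delta=\mathrm{conv}(0,\w_1,\ldots,\w_N)$. For a Laurent
polynomial $h$ and a polytope $\Gamma$, let $h_\Gamma$ be the sum of
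the terms of $h$ with exponent in $\Gamma$. A point
$a\in\A^N(\bar k)$, or the polynomial $f=F(\cdot,a)$, is
\emph{nondegenerate} if $f_\Gamma$ has no critical point in
$\T^n(\bar k)$ whenever $\Gamma$ is a face of $\Delta$ with
$0\notin\Gamma$. Faces are always nonempty.

The \emph{rank} of a complex on $\A^N$ is the Euler characteristic of
its geometric generic stalk. For a mixed perverse sheaf $K$ with weight
filtration $W$ (\cite[5.3.5]{BBD}), put
$$P(K)=\sum_w\mathrm{rank}(\mathrm{gr}^W_wK)\,T^w.$$
The formula for $P(\Hyp(\chi))$ involves Stanley's polynomials
$\alpha(\sigma)\in\Z[T]$ of pointed polyhedral cones $\sigma$
(\cite{St}). Write $\sigma/\rho$ for the image of a cone $\sigma$
modulo the span of a face $\rho$. Then $\alpha(\{0\})=1$, and for
$\sigma\ne\{0\}$ the polynomial $\alpha(\sigma)$ is the part of degree
$<\dim\sigma$ of $-\gamma(\sigma)$, where
$$\gamma(\sigma)=\sum_{0\ne\rho\prec\sigma}(T^2-1)^{\dim\rho}\alpha(\sigma/\rho).$$
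(The nonzero faces of $\sigma$ are the cones over the faces of a
cross-section. So in the notation of \cite{Fu2}, $\gamma(\sigma)$ is
$(T^2-1)\beta(\mathrm{poly}(\sigma))$, and $\delta/\tau$ is
$\mathrm{cone}^\circ_\delta(\tau)$.) Put
$v(\tau)=(\dim\tau)!\,\vol(\Delta\cap\tau)$, where volume is normalized
by the lattice $\Z^n\cap\mathrm{span}\,\tau$ and a point has volume
$1$. By induction on $n\ge0$, set
\begin{align*}
e(\Delta,\chi)&=\sum_{\tau\in\cR}(-1)^{n+N-\dim\tau}\,v(\tau)\,\alpha(\delta/\tau)(1),\\
E(\Delta,\chi)&=e(\Delta,\chi)T^{n+N}-\sum_{\tau\in\cR,\ \tau\ne\delta}
(-1)^{n-\dim\tau}(-T)^{N-N_\tau}E(\Delta\cap\tau,\chi_\tau)\,\alpha(\delta/\tau).
\end{align*}

\begin{theorem}[Fu]\label{thm:B}
Assume that $\A^N(\bar k)$ contains a nondegenerate point.

(i) We have $\mathrm{rank}\,\Hyp(\chi)=(-1)^Nn!\,\vol(\Delta)$.

(ii) We have $P(\Hyp(\chi))=E(\Delta,\chi)$, and the coefficient of
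$T^{n+N}$ is $e(\Delta,\chi)$.

(iii) The cohomology sheaves of $\Hyp(\chi)$ are lisse in a Zariski
neighbourhood of every nondegenerate point.
\end{theorem}

In \cite{Fu2} the hypothesis is that a dense open subset of $\T^N$
consists of nondegenerate points. For (iii) it is also assumed that $p$
does not divide the lattice distance from $0$ to any facet of $\Delta$
not containing $0$. We shall not need this assumption.

\begin{corollary}[Denef--Loeser \cite{DL}, Fu \cite{Fu1}]\label{cor}
For nondegenerate $f$, the group
$H^i_c(\T^n_{\bar k},\K_\chi\otimes f^\ast\cL_\psi)$ vanishes if
$i\ne n$ and has dimension $n!\,\vol(\Delta)$ if $i=n$.
\end{corollary}

\begin{proof}
On an open subset of $\A^N$, a perverse sheaf with lisse cohomology
sheaves is concentrated in degree $-N$. Apply Theorems \ref{thm:A} (i)
and \ref{thm:B} (i), (iii), and take the stalk at $f$.
\end{proof}

The earlier proofs of Theorem \ref{thm:B} start from this corollary.
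Denef and Loeser prove it for trivial $\chi$ by compactifying the
morphism $f$, showing that its direct images are tame at infinity, and
using the Grothendieck--Ogg--Shafarevich formula to reduce to the Euler
characteristic of a toric hypersurface. Fu quotes the corollary to get
(i). For (ii) he also quotes the purity and the dimensions of the
stalks of toric intersection complexes (\cite[Theorem 6.2]{DL}), and
for (iii) he proves local acyclicity by constructing \'etale local
trivializations at infinity. The shortest argument for (iii) that we
know of is due to Rojas-Le\'on (\cite[\S2]{RL}), who deduces it from
the corollary and a semicontinuity result of Katz (\cite{Ka}).

We compactify the Artin--Schreier cover instead of the morphism $f$.
The Newton polytope of $z^q-z-f(t)-c$ is a pyramid over $\Delta$. On
the pyramid over a face $\Gamma\not\ni0$, the face polynomial is
$z^q-f_\Gamma$, and in characteristic $p$ its differential is
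$-df_\Gamma$. Thus nondegeneracy of $f$ is the condition that the cover
meet the corresponding toric strata transversally. Parts (i) and (iii)
become statements about the constant sheaf on a smooth proper family
with a normal crossings divisor, and no analysis of ramification is
needed. For (ii), Verdier duality and the upper bound on weights
already force the recursion defining $E(\Delta,\chi)$. The only local
computation this needs is the one which proves Theorem \ref{thm:A}
(ii).

Several of the ideas are borrowed. The Fourier transform proof of
Theorem \ref{thm:A} is that of \cite{Fu2}, which has antecedents in
\cite{GKZ} and \cite{Te}. Lemma \ref{lem:boundary} is proved by the
standard contraction argument (\cite{Sp,Br}). Deligne compactified
Artin--Schreier covers in families in \cite[\S8]{D1}, for polynomials
of degree prime to $p$ with smooth leading form. Lemma \ref{lem:Kh} is
Khovanskii's argument (\cite{Kh}), and Fu remarks in \cite[\S1]{Fu2}
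that this Euler characteristic can be computed directly in
characteristic $p$. Lemma \ref{lem:St} is Stanley's generalized
Dehn--Sommerville relation (\cite{St}). Determining a polynomial from
duality and a degree bound is the method of Kazhdan--Lusztig
(\cite{KaLu}) and Danilov--Khovanskii (\cite{DK}). Our contribution is
the pyramid in Lemma \ref{lem:pyramid}, which we have not seen
elsewhere, and the way these arguments are combined. We prove all the
lemmas, and quote only general facts about $\ell$-adic sheaves and
toric varieties.

\medskip
In \S1 we compute the boundary values of a Kummer sheaf and prove
Theorem \ref{thm:A}. In \S2, which is independent of \S1, we prove
Theorem \ref{thm:B} (i) and (iii). The weights are treated in \S3.

\section{Fourier transformation and boundary values of Kummer sheaves}

Let $\A'^N$ be the dual of $\A^N$, and let
$$FT_\psi(M)=R\mathrm{pr}_{2!}(\mathrm{pr}_1^\ast M\otimes
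\langle\,,\,\rangle^\ast\cL_\psi)[N]$$
be the Deligne--Fourier transform of a complex $M$ on $\A'^N$. This
functor induces an equivalence between the categories of perverse
sheaves, and takes pure complexes of weight $w$ to pure complexes of
weight $w+N$. With $\mathbb D$ denoting Verdier duality, it satisfies
\begin{equation}\label{eq:FTdual}
\mathbb D\,FT_\psi(M)\cong FT_{\psi^{-1}}(\mathbb DM)(N).
\end{equation}
See \cite[\S1.3.2]{L} and \cite[2.2.1]{KL}.

Put $X_\tau=\mathrm{Spec}\,k[\Z^n\cap\tau]$ for $\tau\prec\delta$. It
is the closed subscheme of $X_\delta$ on which the monomials with
exponent outside $\tau$ vanish. Its open torus is $\T_\tau$, and
$X_\delta$ is the disjoint union of the $\T_\tau$. Let
$\kappa:\T^n\hookrightarrow X_\delta$ be the inclusion. The morphism
$$g=(t^{\w_1},\ldots,t^{\w_N}):X_\delta\to\A'^N$$
is finite, because every element of $\Z^n\cap\delta$ has a positive
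multiple in the monoid generated by the $\w_j$. Let $\iota_\tau$ be the
restriction of $g$ to $\T_\tau$, and put $\iota=\iota_\delta=g\kappa$.

\begin{lemma}\label{lem:FT}
Let $\tau\in\cR$, and let $\mathrm{pr}_\tau:\A^N\to\A^{N_\tau}$ retain
the coordinates $x_j$ with $\w_j\in\tau$. Then
$$FT_\psi(\iota_{\tau!}\K_{\chi_\tau}[\dim\tau])\cong
\mathrm{pr}_\tau^\ast\Hyp(\chi_\tau)[N-N_\tau].$$
In particular $FT_\psi(\iota_!\K_\chi[n])\cong\Hyp(\chi)$.
\end{lemma}

\begin{proof}
The function $F_\tau(t,x)=\langle\iota_\tau(t),x\rangle$ equals
$\sum_{\w_j\in\tau}x_jt^{\w_j}$. Proper base change and the projection
formula identify both sides with the direct image with compact support
of $\K_{\chi_\tau}\otimes F_\tau^\ast\cL_\psi[\dim\tau+N]$ under
$\T_\tau\times\A^N\to\A^N$.
\end{proof}

\begin{lemma}\label{lem:boundary}
The restriction of $R^i\kappa_\ast\K_\chi$ to $\T_\tau$ is zero if
$\tau\notin\cR$. If $\tau\in\cR$, it is the direct sum of
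$\binom{n-\dim\tau}{i}$ copies of $\K_{\chi_\tau}(-i)$.
\end{lemma}

\begin{proof}
Put $K=R\kappa_\ast\K_\chi$. It is enough to show that
$K|_{\T_\tau}\cong Rp_{\tau\ast}\K_\chi$. Indeed,
$\T^n\cong\T_\tau\times\T^{n-\dim\tau}$. On $\T^1_{\bar k}$ a
nontrivial Kummer sheaf has no cohomology, and the constant sheaf has
$H^0=\Ql$ and $H^1=\Ql(-1)$. The lemma then follows from the K\"unneth
formula, that is, the compatibility of direct images with $\boxtimes$
over a field (\cite[4.2.7]{BBD}).

Choose an integral linear form $\lambda$, divisible by $q-1$, which is
zero on $\tau$ and positive on $\delta\setminus\tau$. The rule
$t^u\mapsto s^{\lambda(u)}t^u$ defines an action $(s,y)\mapsto sy$ of
the multiplicative monoid $\A^1$ on $X_\delta$. The element $s=0$ acts
as a retraction $r:X_\delta\to X_\tau$ which extends $p_\tau$ and
satisfies $r(sy)=r(y)$. Let $K'$ be the extension by zero of
$K|_{X_\delta\setminus X_\tau}$. In the distinguished triangle
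$$Rr_\ast K'\to Rr_\ast K\to K|_{X_\tau}\to$$
the middle term restricts to $Rp_{\tau\ast}\K_\chi$ on $\T_\tau$. So it
remains to show that $Rr_\ast K'=0$.

The map $\varphi(s,y)=(s,sy)$ is an endomorphism of
$\A^1\times X_\delta$ over $\A^1\times X_\tau$, invertible where
$s\ne0$. The sheaf $\K_\chi$ is multiplicative, and is trivial along
the cocharacter $\lambda$ since $q-1$ divides $\lambda$. Hence
$\varphi^\ast(\Ql\boxtimes K')$ is isomorphic to $\Ql\boxtimes K'$
where $s\ne0$. It vanishes where $s=0$, so it is
$\nu_!\Ql\boxtimes K'$, with $\nu:\T^1\hookrightarrow\A^1$ the
inclusion. By the K\"unneth formula, pullback along $\varphi$ gives a
morphism
$$\Ql\boxtimes Rr_\ast K'\longrightarrow\nu_!\Ql\boxtimes Rr_\ast K'$$
on $\A^1\times X_\tau$, which is an isomorphism where $s\ne0$. On each
geometric line $\A^1\times\{y\}$ it induces zero on cohomology sheaves,
because $\mathrm{Hom}(\Ql,\nu_!\Ql)=0$. Therefore $Rr_\ast K'=0$.
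\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The morphism $\iota$ is affine with finite fibres, so
$\iota_!\K_\chi[n]$ is perverse (\cite[4.1.3]{BBD}). Lemma \ref{lem:FT}
then shows that $\Hyp(\chi)$ is perverse. The bound on weights is
Deligne's theorem \cite[3.3.1]{D2} applied to $R\pi_{2!}$.

Under the hypotheses of (ii), $\iota$ is an immersion, and
$\kappa_!\K_\chi\to R\kappa_\ast\K_\chi$ is an isomorphism by Lemma
\ref{lem:boundary}. As $g$ is finite, $\iota_!\K_\chi[n]$ is the
intermediate extension of $\K_\chi[n]$. It is therefore irreducible and
pure of weight $n$ (\cite[4.3.1, 5.4.3]{BBD}). Now apply $FT_\psi$.
\end{proof}

\section{The lisse locus and the rank}

In this section we work over $\bar k$ and write $\Eu$ for the Euler
characteristic with compact support. We assume $n\ge1$, since for $n=0$
the complex $\Hyp(\chi)[-N]$ is a lisse sheaf of rank one and weight
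zero, and Theorem \ref{thm:B} is clear.

Let $Q\subset\mathbb R^m$ be a lattice polytope of dimension $m\ge1$.
Call a Laurent polynomial $h(y_1,\ldots,y_m)$ with exponents in $Q$
\emph{$Q$-regular} if for every face $\Gamma$ of $Q$, including $Q$
itself, $h_\Gamma$ and $dh_\Gamma$ have no common zero on $\T^m$.

We recall the following from toric geometry (\cite{Da}, or
\cite[\S\S2.6, 3.4, 4.3, 5.3]{F}). There is a smooth projective toric
variety $X$ whose fan refines the normal fan of $Q$. Its boundary
$\bigcup D_i$ is a strict normal crossings divisor, and its tangent
bundle has total Chern class $\prod(1+D_i)$. The Laurent polynomials
with exponents in $Q$ are the sections of a line bundle $\mathcal O(H)$
on $X$ with $\int_XH^m=m!\,\vol(Q)$. We also use the fact that the
Euler characteristic of a smooth projective variety is the degree of
the top Chern class of its tangent bundle (\cite[VII, \S4]{SGA5}).

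\begin{lemma}\label{lem:Kh}
Let $h(y,x)$ be a Laurent polynomial in $y$ with exponents in $Q$ and
coefficients in $\bar k[x_1,\ldots,x_N]$. Let
$Z\subset\T^m\times\A^N$ be its zero scheme and $\pi:Z\to\A^N$ the
projection. If $h(\cdot,a)$ is $Q$-regular, then the sheaves
$R^i\pi_!\Ql$ are lisse near $a$, and
$$\Eu(Z_a)=(-1)^{m-1}m!\,\vol(Q).$$
\end{lemma}

\begin{proof}
For a set $I$ of indices put $D_I=\bigcap_{i\in I}D_i$, with
$D_\emptyset=X$. Let $\overline Z_I\subset D_I\times\A^N$ be the zero
scheme of $h$, viewed as a section of $\mathcal O(H)$.

Consider the orbit $O\subset X$ attached to a cone of the fan. The
linear forms in the relative interior of this cone attain their minimum
on $Q$ along one and the same face $\Gamma$. For a vertex $u$ of
$\Gamma$, the section $y^u$ generates $\mathcal O(H)$ near $O$. The
restriction of $y^{-u}h$ to $O$ is the function whose pullback under
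the quotient map $\T^m\to O$ is $y^{-u}h_\Gamma$. At $x=a$, regularity
shows that this function and its differential on $O$ have no common
zero. Each $D_I$ is smooth and is a union of orbits, so by the Jacobian
criterion $\overline Z_I\to\A^N$ is smooth of relative dimension
$m-|I|-1$ at all points over $a$. Being proper, it is smooth over a
neighbourhood of $a$. The extension by zero of $\Ql$ from $Z$ to
$\overline Z_\emptyset$ has the resolution
$$(\Ql)_{\overline Z_\emptyset}\to\bigoplus_{|I|=1}(\Ql)_{\overline Z_I}
\to\bigoplus_{|I|=2}(\Ql)_{\overline Z_I}\to\cdots.$$
Smooth and proper base change now gives the first assertion. The same
resolution and the adjunction formula give
$$\Eu(Z_a)=\sum_I(-1)^{|I|}\int_X\frac{H}{1+H}\prod_{i\in I}D_i\prod_{i\notin I}(1+D_i)
=\int_X\frac H{1+H}=(-1)^{m-1}m!\,\vol(Q),$$
where the middle equality holds because
$\prod_i\big((1+D_i)-D_i\big)=1$.
\end{proof}

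\begin{lemma}\label{lem:pyramid}
Let $f=\sum a_jt^{\w_j}$ be nondegenerate, and let
$Q\subset\mathbb R^n\times\mathbb R$ be the pyramid with base
$\Delta\times\{0\}$ and apex $(0,q)$. For all but finitely many
$c\in\bar k$, the polynomial $f+c$ is $\Delta$-regular and
$z^q-z-f-c$ is $Q$-regular.
\end{lemma}

\begin{proof}
We first check that $f_\Gamma$ has finitely many critical values for
every face $\Gamma$ of $\Delta$. Otherwise it is nonconstant on some
irreducible curve in its critical locus, and has a pole at some place
of that curve. Completing there gives a point
$t\in\T^n(\bar k((s)))$ such that $f_\Gamma(t)$ has a pole and
$$\sum_{\w_j\in\Gamma}a_jt^{\w_j}\,\w_j=0.$$
Write $t_i=s^{\lambda_i}u_i(s)$ with units $u_i\in\bar k[[s]]$. Because
of the pole, the minimum $\mu$ of the linear form
$\lambda=(\lambda_i)$ on $\Gamma$ is negative. It is thus attained
along a face $\Gamma'\not\ni0$. The coefficient of $s^\mu$ in the
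displayed equation says that $u(0)$ is a critical point of
$f_{\Gamma'}$, a contradiction.

Choose $c$ so that $-c$ is not a critical value of any $f_\Gamma$. The
polynomial $(f+c)_\Gamma$ is $f_\Gamma+c$ if $0\in\Gamma$ and is
$f_\Gamma$ otherwise. Hence $f+c$ is $\Delta$-regular.

This also settles the faces of $Q$ contained in the base. At the apex
the face polynomial is $z^q$, which has no zero on the torus. Any other
face is the pyramid over a face $\Gamma$ of $\Delta$. The exponent
$(0,1)$ lies strictly between the origin and the apex, so it belongs to
this pyramid exactly when $0\in\Gamma$. The face polynomial and its
differential are therefore
$$\begin{array}{lll}
z^q-z-f_\Gamma-c,\qquad&-dz-df_\Gamma\qquad&\text{if }0\in\Gamma,\\[2pt]
z^q-f_\Gamma,&-df_\Gamma&\text{if }0\notin\Gamma.
\end{array}$$
Neither differential vanishes anywhere on $\T^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} (i) and (iii)]
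Let $a$ be nondegenerate. The map $t\mapsto t^{q-1}$ of $\T^n$ is
\'etale, so $F(t^{q-1},a)$ is nondegenerate for the polytope
$(q-1)\Delta$. Choose $c$ for this polynomial as in Lemma
\ref{lem:pyramid}, and consider
$$Y=\{(t,z,x)\in\T^n\times\A^1\times\A^N:\ z^q-z=F(t^{q-1},x)+c\}
\stackrel{\pi}{\longrightarrow}\A^N.$$
Lemma \ref{lem:Kh} applies to the open part $z\ne0$ with $m=n+1$, and
to the closed part $z=0$ with $m=n$. By the long exact sequence for
this partition, the sheaves $R^i\pi_!\Ql$ are lisse near $a$. A pyramid
$Q$ of height $q$ over an $n$-dimensional base $B$ satisfies
$(n+1)!\,\vol(Q)=q\cdot n!\,\vol(B)$. Adding the two Euler
characteristics, we get
\begin{equation}\label{eq:EuY}
\Eu(Y_a)=(-1)^n(q-1)\,n!\,\vol\big((q-1)\Delta\big)
=(-1)^n(q-1)^{n+1}n!\,\vol(\Delta).
\end{equation}

A translation of $z$ removes the constant $c$. So the map
$(t,z,x)\mapsto(t^{q-1},x)$ identifies $Y$ with the fibre product of
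the Kummer cover of $\T^n\times\A^N$ and the Artin--Schreier cover
defined by $F$. The characters of $k$ are the $\psi(b\,\cdot)$ with
$b\in k$. Consequently
\begin{equation}\label{eq:decomp}
R\pi_!\Ql[n+N]\cong\bigoplus_\theta\bigoplus_{b\in k}[b]^\ast\Hyp(\theta),
\end{equation}
where $[b](x)=bx$ and $\theta$ runs over the characters of
$G=(k^\ast)^n$. The outer sum is the isotypic decomposition for the
action of $G$ on $t$. Since $\Hyp(\chi)$ is a direct summand, (iii)
follows.

An automorphism of finite order prime to $p$ without fixed points has
alternating trace zero on the compactly supported cohomology of a
variety (\cite[Theorem 3.2]{DeLu}). The group $G$ has order $(q-1)^n$
and acts freely on $Y_a$. Hence $\sum(-1)^iH^i_c(Y_a,\Ql)$ is a
multiple of the regular representation, and all its isotypic parts have
the same virtual dimension. By (\ref{eq:EuY}) and (\ref{eq:decomp}),
$$\sum_{b\in k}\Eu\big(\Hyp(\chi)_{ba}\big)=(-1)^N(q-1)\,n!\,\vol(\Delta).$$
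The term $b=0$ is $\pm\Eu(\T^n,\K_\chi)=0$. For each of the other $q-1$
values of $b$ the point $ba$ is nondegenerate, so by (iii) the
corresponding term is the rank of $\Hyp(\chi)$. This proves (i).
\end{proof}

\section{Proof of Theorem \ref{thm:B} (ii)}

We return to the ground field $k$. For $A\in\Z[T,T^{-1}]$ write
$\overline A(T)=A(T^{-1})$, and let $\deg A$ be the largest exponent
occurring in $A$.

\begin{lemma}\label{lem:St}
For a pointed cone $\sigma$ of dimension $d$, we have the equivalent
identities
\begin{align}
T^{2d}\,\overline{\alpha(\sigma)}&=\sum_{\rho\prec\sigma}(T^2-1)^{\dim\rho}\alpha(\sigma/\rho),
\label{eq:St1}\\
\alpha(\sigma)&=\sum_{\rho\prec\sigma}(1-T^2)^{\dim\rho}\,T^{2(d-\dim\rho)}\,
\overline{\alpha(\sigma/\rho)}.\label{eq:St2}
\end{align}
\end{lemma}

\begin{proof}
The involution $A\mapsto T^{2d}\overline A$ exchanges the two
identities. We prove the first by induction on $d$, the case $d=0$
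being trivial. Put $\gamma=\gamma(\sigma)$. The induction hypothesis
for the cones $\sigma/\rho$ gives
$$T^{2d}\,\overline\gamma
=\sum_{0\ne\rho\prec\tau\prec\sigma}(-1)^{\dim\rho}(T^2-1)^{\dim\tau}\alpha(\sigma/\tau)
=-\gamma,$$
by Euler's relation $\sum_{0\ne\rho\prec\tau}(-1)^{\dim\rho}=-1$ for
$\tau\ne0$. So the coefficients of $T^i$ and $T^{2d-i}$ in $\gamma$ are
opposite. The part of $\gamma$ of degree $<d$ is $-\alpha(\sigma)$.
Hence $\gamma=T^{2d}\,\overline{\alpha(\sigma)}-\alpha(\sigma)$, which
is (\ref{eq:St1}).
\end{proof}

The functors $\mathrm{gr}^W_w$ are exact, so $P$ extends to an additive
function on the Grothendieck group of mixed complexes on $\A^N$. For a
mixed complex $M$ on $\A'^N$ put
$$U(M)=(-T)^{-N}P(FT_\psi(M)).$$
Replacing $\psi$ by $\psi^{-1}$ pulls $FT_\psi(M)$ back by
$x\mapsto-x$, and so does not change $U(M)$. Duality preserves ranks
and changes the signs of weights, and the twist $(-1)$ raises weights
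by $2$. Thus (\ref{eq:FTdual}) gives
\begin{equation}\label{eq:U}
U(\mathbb DM)=\overline{U(M)},\qquad U(M(-1))=T^2U(M).
\end{equation}
The set $\cR$ is the same for $\chi$ and $\chi^{-1}$. For $\tau\in\cR$
put
$$U_\tau=U(\iota_{\tau!}\K_{\chi_\tau}),\qquad
U'_\tau=U(\iota_{\tau!}\K_{\chi_\tau^{-1}}).$$

\begin{lemma}\label{lem:U}
Under the hypothesis of Theorem \ref{thm:B}, let $\tau\in\cR$ and
$d=\dim\tau$.

(i) $P(\Hyp(\chi_\tau))=(-1)^d(-T)^{N_\tau}U_\tau$.

(ii) $\deg U_\tau\le d$, $\deg U'_\tau\le d$, and
$U_\tau(1)=(-1)^dv(\tau)$.

(iii) $\displaystyle T^{2d}\,\overline{U_\tau}
=\sum_{\rho\in\cR,\ \rho\prec\tau}(1-T^2)^{d-\dim\rho}\,U'_\rho$.
\end{lemma}

\begin{proof}
The functor $\mathrm{pr}_\tau^\ast[N-N_\tau]$ is exact on perverse
sheaves and raises weights by $N-N_\tau$ (\cite[4.2.5, 5.1.14]{BBD}).
So it multiplies $P$ by $(-T)^{N-N_\tau}$, and (i) follows from Lemma
\ref{lem:FT}.

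The degree bounds follow from (i) and Theorem \ref{thm:A} (i). The
convex hull of $0$ and the $\w_j\in\tau$ is the face $\Delta\cap\tau$
of $\Delta$. Hence if $f$ is nondegenerate, so is $f_{\Delta\cap\tau}$
as a Laurent polynomial on $\T_\tau$. Theorem \ref{thm:B} (i) therefore
applies to $\Hyp(\chi_\tau)$ and gives the value $U_\tau(1)$.

Finally,
$\mathbb D(\iota_{\tau!}\K_{\chi_\tau})=R\iota_{\tau\ast}\K_{\chi_\tau^{-1}}(d)[2d]$.
By (\ref{eq:U}), the left side of (iii) is
$U(R\iota_{\tau\ast}\K_{\chi_\tau^{-1}})$. Apply Lemma
\ref{lem:boundary} to $\T_\tau\subset X_\tau$ and push forward by the
finite morphism $g$. In the Grothendieck group we obtain
$$\big[R\iota_{\tau\ast}\K_{\chi_\tau^{-1}}\big]
=\sum_{\rho\in\cR,\ \rho\prec\tau}\ \sum_i(-1)^i\binom{d-\dim\rho}{i}
\big[\iota_{\rho!}\K_{\chi_\rho^{-1}}(-i)\big].$$
Applying $U$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} (ii)]
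Put
$$S=\sum_{\tau\in\cR}U_\tau\,\alpha(\delta/\tau),\qquad
S'=\sum_{\tau\in\cR}U'_\tau\,\alpha(\delta/\tau).$$
By Lemma \ref{lem:U} (ii) and the definition of $\alpha$, the terms
with $\tau=\delta$ have degree $\le n$, and all other terms have degree
$<n$. Every face containing a member of $\cR$ lies in $\cR$. So Lemma
\ref{lem:U} (iii), followed by (\ref{eq:St2}) for the cones
$\delta/\rho$, gives
$$T^{2n}\,\overline S=\sum_{\rho\in\cR}U'_\rho\sum_{\rho\prec\tau\prec\delta}
(1-T^2)^{\dim\tau-\dim\rho}\,T^{2(n-\dim\tau)}\,\overline{\alpha(\delta/\tau)}=S'.$$
Since $\deg S'\le n$, every exponent occurring in $S$ is at least $n$.
Since also $\deg S\le n$, we conclude that $S=S(1)T^n$. By Lemma
\ref{lem:U} (ii), $S(1)=(-1)^{n+N}e(\Delta,\chi)$. Multiplying $S$ by
$(-1)^n(-T)^N$ and using Lemma \ref{lem:U} (i), we find
$$\sum_{\tau\in\cR}(-1)^{n-\dim\tau}(-T)^{N-N_\tau}P(\Hyp(\chi_\tau))\,\alpha(\delta/\tau)
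=e(\Delta,\chi)T^{n+N}.$$
The term $\tau=\delta$ is $P(\Hyp(\chi))$, so this is the recursion
defining $E(\Delta,\chi)$. Induction on $n$ gives
$P(\Hyp(\chi))=E(\Delta,\chi)$. The terms with $\tau\ne\delta$ have
degree $<n+N$, so the coefficient of $T^{n+N}$ in $P(\Hyp(\chi))$ is
$e(\Delta,\chi)$.
\end{proof}

\begin{remark}
The top weight quotient is identified as in \cite[Theorem 0.5]{Fu2}.
The perverse sheaf $M=\kappa_{!\ast}(\K_\chi[n])$ is pure of weight
$n$. If $i$ is the inclusion of $X_\delta\setminus\T^n$, the kernel of
the surjection $\kappa_!\K_\chi[n]\to M$ is $i_\ast i^\ast M[-1]$,
which has weights $<n$. Applying $FT_\psi\circ g_\ast$ shows that
$\mathrm{gr}^W_{n+N}\Hyp(\chi)\cong FT_\psi(\iota_{!\ast}(\K_\chi[n]))$.
By Theorem \ref{thm:B} (ii), its rank is $e(\Delta,\chi)$.
\end{remark}

\end{document}
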